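# CHAOS IN THE LORENZ EQUATIONS: A PROOF BY HAND

Claude

*Autonomous unpublished manuscript*

ABSTRACT. An elementary proof is given of the theorem of Mischaikow and Mrozek that the Lorenz equations have symbolic dynamics near the parameter value (45, 54, 10). Differential inequalities replace validated numerical integration, and the intermediate value theorem replaces the Conley index. The semiconjugacy is obtained for the Poincaré map itself rather than for an iterate.

## INTRODUCTION

This note shows, without computer assistance, that the Lorenz equations

$$\dot x=s(y-x),\qquad \dot y=Rx-y-xz,\qquad \dot z=xy-qz \tag{1}$$

are chaotic near an explicit parameter value. Write $\operatorname{Inv}(N,g)$ for the set of points whose full orbit under $g$ lies in $N$, and $\sigma:\Sigma_2\to\Sigma_2$ for the full shift on two symbols.

**Theorem 1.** *Let $P=\{z=53\}$. There is a compact Poincaré section $N\subset P$ with the following properties for every $(s,R,q)$ close enough to $(45,54,10)$. The Poincaré map $g$, which sends a point of $N$ to the next downward crossing of $P$, is well defined and Lipschitz. There is a continuous surjection $\rho:\operatorname{Inv}(N,g)\to\Sigma_2$ with*
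$$\rho\circ g=\sigma\circ\rho .$$

Mischaikow and Mrozek [8, 9] proved this with an iterate $g^d$ in place of $g$. They used a multivalued Conley index and a computation beginning with about 700,000 cubes. As in their theorem, nothing is claimed about an attractor.

The other proofs of chaos at explicit parameters of (1) that I know also need a computer. Validated integration underlies the shooting proof [3], the horseshoe of Galias and Zgliczyński [2], and Tucker's theorem [14]. Closest to this note is the work of Mrozek, Srzednicki and Wanner [10] at $(10,18,8/3)$. They avoid integration by checking the direction of the vector field on a block of about 150,000 cells, and then argue homologically. Analytic results such as [1, 4, 12] produce special orbits at parameters that are not located explicitly, and [11] concerns an extended model.

Several ideas below are borrowed. The geometric picture is the preturbulent horseshoe of Kaplan and Yorke [6]. Hastings and Troy [4] estimated the unstable manifold by hand, using the quantity $z-x^2/2s$, and the oscillator form (2) is the classical one associated with Yudovich, Morioka and Shimizu (see [11]). The comparison arguments are of Kamke's type [5]. Proposition 2 is the standard criterion of Kennedy and Yorke [7], in the path-stretching form of Papini and Zanolin (see [13]). What is new is a set of estimates sharp enough to verify this criterion by hand.

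The proof has six parts:

1. a criterion for chaos in terms of paths;
2. coordinates in which one variable is almost constant on much of each loop;
3. estimates for the passage near the $z$-axis;
4. comparison of the following loop with four explicit curves;
5. eight polynomial inequalities in one variable, which justify the comparison;
6. the construction of $N$.

In outline, take a path across a rectangle above the origin. Its two ends are carried to opposite wings, so some of its points pass arbitrarily close to the origin. These make a large loop and come back on the far side. Points that pass at a certain fixed distance make a smaller loop and come back on the near side. The points in between therefore cross a rectangle again, and this happens on both wings.

Decimals in formulas are exact unless described as rounded. The curves were found by fitting approximate solutions, but the proof uses only their stated coefficients. To show that an inequality $\Phi>0$ *persists* along a solution, we check that $\dot\Phi>0$ at a first zero of $\Phi$.

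## 1. Paths and chaos

**Proposition 2.** *Let $N\subset P$ be the union of disjoint compact sets $N_+$ and $N_-$, and let $g:N\to P$ be continuous and injective. Let $\mathcal C_+,\mathcal C_-$ be nonempty families of paths. Suppose that for all signs $i,j$, every path in $\mathcal C_i$ has a subpath in $N_i$ whose image belongs to $\mathcal C_j$. Then the itinerary map $\rho:\operatorname{Inv}(N,g)\to\Sigma_2$ is continuous and onto, and $\rho\circ g=\sigma\circ\rho$.*

*Proof.* Only surjectivity needs an argument. Passing repeatedly to subpaths realizes every finite itinerary. Given a sequence $(j_i)_{i\in\mathbf Z}$, the points whose $i$th iterate lies in $N_{j_i}$ for all $|i|\le k$ therefore form a nonempty compact set. These sets decrease with $k$, so they have a common point. ∎

## 2. Coordinates

Until Section 6, $(s,R,q)=(45,54,10)$. Use $10t$ as the time variable and put

$$u=\frac{x}{\sqrt{200}},\qquad v=\frac{4.5(y-x)}{\sqrt{200}},\qquad w=\frac{90z-x^2}{1600},$$
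$$p=v+4.6u,\qquad h=u^2+8w-23.85=0.45(z-53).$$

Then $P=\{h=0\}$, and (1) gives

$$\dot u=v,\qquad \dot v=-4.6v-hu,\qquad \dot w=u^2-w, \tag{2}$$
$$\dot p=-hu,\qquad \dot h=2uv+8\dot w=2up-0.2u^2-h-23.85. \tag{3}$$

Where $u\ne0$, set $r=v/u$ and $\omega=w+r$. Since $\dot r=-h-4.6r-r^2$, the term $u^2$ cancels in $\dot\omega$:

$$\dot\omega=F(w,\omega):=28.69-9\omega-(\omega-w-2.2)^2=9(2.65-\omega)+r(4.4-r). \tag{4}$$

In particular, $\omega<3.25$ persists as long as $u\neq0$.

The system is symmetric under $(u,v)\mapsto(-u,-v)$. Let

$$B_+=\{w=3.5,\ \ 0\le u\le1.6,\ \ -5.1\le v\le-1.25,\ \ -1\le p\le 1+u^3/4\},$$

let $B_-$ be its mirror image, and put $B=B_+\cup B_-$. On $B_+$ the relation $4.6u=p-v$ gives $0<u<1.52$ and $p<1.9$.

The *sides* of $B_+$ are its subsets $p=-1$ and $p=1+u^3/4$. A *crossing* of $B_+$ is a path in $B_+$ joining the two sides; there is one on the line $v=-2$. Sides and crossings of $B_-$ are defined by symmetry.

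## 3. The passage near the $z$-axis

For the solution starting at $b\in B$, let $t_1\le\infty$ be the first time at which $u^2=w$. Until then $w$ decreases, and $\dot w\ge-w$. Put $n(b)=u(t_1)$ if $t_1<\infty$, and $n(b)=0$ otherwise.

**Lemma 3.** *Before $t_1$, the function $h$ has exactly one zero, which is simple, and $u$ has at most one zero. If $t_1<\infty$, then $h<0$, $uv>0$ and $\omega<3.25$ at $t_1$. The function $n$ is continuous on $B$.*

*Proof.* Take $b\in B_+$.

*The zeros of $h$ and $u$.* As long as $|p|\le3$ and $h\ge-2.65$, equations (2) and (3) give
$$|u|\le1.52,\qquad w\ge2.36>u^2,\qquad \dot h<-12 .$$
We show that $h$ reaches $-2.65$ before $|p|$ reaches $3$.

If $p$ stays positive while $h\ge0$, then so does $u$, and $p$ decreases. Otherwise let $t_0$ be the first time at which $p\le0$, so that $h(t_0)\ge0$. Up to $t_0$ we have $u>0$, and $v\ge-5.1$ because $hu<10$. Hence $a=|p(t_0)|$ and $u_0=u(t_0)$ satisfy
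$$a\le1,\qquad u_0\le(5.1-a)/4.6<1.11,\qquad h(t_0)\le4.15+u_0^2<5.4 .$$
While $u>0\ge p$, the variable $u$ decreases, and $|p|$ grows only when $h>0$, where $\dot h\le-23.85$. Therefore
$$|p|\le a+u_0(4.15+u_0^2)^2/47.7<1.5. \tag{5}$$
Indeed, with $u_0=(5.1-a)/4.6$ the middle expression increases with $a$, and it is below $1.46$ at $a=1$.

Positive $u$ and $p$ remain positive while $h\le0$. Thus $u$ can first vanish, at a time $T$, only if $p\le0$ on $[t_0,T]$. After $T$ we have $h\le4.15$, and $\dot r=5.29-h-(r+2.3)^2$ keeps $r>-2.3$. So $up>0$, and $u$ does not vanish again.

In all cases $|p|<1.9$ when $h=0$. It gains at most $1.52\cdot2.65^2/24<0.5$ before $h=-2.65$, as required. At that moment $w\le2.65$, and afterwards $h\le9w-23.85<0$ up to $t_1$.

*Continuity.* If $t_1<\infty$, then $uv\ge0$ there. If $v(t_1)=0$, then $u\dot v=-hu^2>0$, so $uv<0$ just before $t_1$. This is impossible, because $e^t(u^2-w)$ has derivative $2e^tuv$ and reaches $0$ from below. Thus the surface $u^2=w$ is met transversally, and $n$ is continuous at $b$.

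If $t_1=\infty$, the solution is bounded. On its limit set $u^2=w$ is a constant below $2.65$, which by (2) must be $0$. So $w\to0$. Nearby solutions then reach small values of $w$ before their own time $t_1$, and again $n$ is continuous at $b$.

*The bound on $\omega$.* Initially $\omega<3.5-1.25/1.52<3.25$, which suffices if $u$ has no zero. Suppose $u(T)=0$. Since $w\le3.5$, (4) gives $\dot\omega\le-(\omega-1.2)^2$ when $\omega\ge5.7$. Hence $\omega\le5.7$ at time $T+2/9$. From $\dot\omega\le28.69-9\omega$ we obtain
$$\omega<3.188+18.6e^{-9(t-T)}\qquad(T+2/9\le t\le t_1). \tag{6}$$
This is below $3.25$ once $t\ge T+0.64$, so it remains to show that $t_1>T+0.64$.

Put $L=T-t_0$. On $[t_0,T]$ we have $u\le|v|/4.6$ and $h<5.4$, so $|v|$ decays at rate at least $3.4$. Together with (5), this gives
$$|v(T)|\le\min(1.5,\ 5.1e^{-3.4L})<1.8e^{-L/2}.$$
After $T$, the bound $-h\le23.85$ gives $(\frac d{dt}-3.1)(\frac d{dt}+7.7)|u|\le0$. Also $w(t_0)>2.82$, because $h(t_0)\ge0$. So for $0\le t-T\le0.64$,
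$$|u|\le\frac{|v(T)|e^{3.1(t-T)}}{10.8}<1.214e^{-L/2}<\sqrt{2.82e^{-L-0.64}}\le\sqrt w. \qquad ∎$$

**Lemma 4.** *On the side $p=1+u^3/4$ of $B_+$ we have $n>1$. On the side $p=-1$ we have $n<-1$.*

*Proof.* Reflect the second side. Then in both cases $p=1+u_+^3/4$ initially, where $u_+=\max(u,0)$, and we must show that $n>1$. Put
$$\theta(w)=(3.5-w)(0.85+0.1w),\qquad m=p+\theta u .$$
This choice makes the coefficient $\beta$ small in the identity
$$\dot m=\theta m+\beta u-cu^3,$$
where
$$c=1.5+0.2w,\qquad \beta=1.314375-2.225w+1.005w^2-0.1w^3-0.01w^4 .$$
We have $-0.16\le\beta\le0.18$ on $[1,3.5]$, and $\beta\ge0.04$ on $[2.4,3.5]$.

*The range $1.45\le w\le3.5$.* Let $\varphi$ solve $w\varphi'+\theta\varphi=0.04$ with $\varphi(3.5)=1$. Explicitly,
$$\varphi=e^{\Theta}\Bigl(1-0.04\int_w^{3.5}e^{-\Theta(\eta)}\frac{d\eta}{\eta}\Bigr),\qquad \Theta(w)=\int_w^{3.5}\theta(\eta)\frac{d\eta}{\eta}.$$
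The function $e^{-\Theta}/w$ is largest where $\theta=1$, and is below $1/3$ there. Hence $0.9726e^\Theta\le\varphi\le e^\Theta$. Since $e^{\Theta(2)}<1.66$ and $e^{\Theta(1.45)}>2.9718$, it follows that
$$\varphi>0.97,\qquad \varphi<1.66\ \text{ for }w\ge2,\qquad \varphi(1.45)>2.89 .$$

The function $M=m-u_+^3/4-\varphi(w)$ starts at $0$. Where $M=0$, we have $\dot M=0.04(1-u^2/w)+J$, with
$$J=\begin{cases}\beta u+(\theta/w)\varphi u^2-cu^3,&u\le0,\\[2pt] \beta u-(\tfrac34-\theta/w)\varphi u^2+(3.45+\theta-c)u^3-\tfrac3{16}u^5,&u\ge0.\end{cases}$$
For $w\ge2.4$ the coefficient $(\frac34-\theta/w)\varphi$ is at most $\frac34$, because $\Theta\le4\theta/(3w)$. It is at most $0.42$ on $[2,2.4]$, and negative for $w\le2$. Therefore
$$J\ge\begin{cases}-0.18|u|+1.7|u|^3,&u\le0,\\ 0.04u-0.75u^2+1.25u^3-\frac3{16}u^5,&u\ge0,\ w\ge2.4,\\ -0.16u-0.42u^2+2.66u^3-\frac3{16}u^5,&u\ge0,\ w\le2.4.\end{cases}$$
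Each bound is positive for $0.6\le|u|\le1.9$. For $|u|\le0.6$ each exceeds $-0.028$, while $0.04(1-u^2/w)>0.03$. So $M\ge0$ persists in this range, up to $t_1$.

In particular $m>0.97$, so a positive $u$ stays positive. A negative $u$ starts at or above $-4.1/4.6$ and satisfies $\dot u>0.97-4.6u$. It therefore changes sign at a time $T<0.36$. This proves the lemma if $t_1<\infty$ and $w(t_1)\ge1.45$.

*The range $1\le w\le1.45$.* Here $t>0.88$, since $w\ge3.5e^{-t}$. By (6), either $\omega<3.25$, or else $t<1$, $\omega<3.37$ and $w>1.28$. In both cases
$$m/u=\omega-w+4.6+\theta<9.23 .$$
Thus $u>\xi:=m/9.23$ as long as $m>0$.

Let $f(\xi)=0.8\xi^{-1/2}+0.2\xi^2$ for $0<\xi\le1$, and $f(\xi)=1$ for $\xi\ge1$. This function is nonincreasing and at least $1$. When $w=1.45$ we have $\xi>0.313$, and hence $w>f(\xi)$. It suffices to show that this inequality persists, for then $w$ stays above $1$ and $u$ stays positive.

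At a first equality we have $0.312<\xi<1$ and $\xi<u\le\sqrt w<1.21$. Using $2\xi f'=\xi^2-f$, we find
$$\frac{d}{dt}\bigl(w-f(\xi)\bigr)\ge u^2-\xi^2+\frac{w-\xi^2}{2}\Bigl(\theta-2-\frac{0.16u+1.8u^3}{m}\Bigr).$$
For fixed $\xi$ the right side increases with $u$, because $(w-\xi^2)/(2m)<0.24$. At $u=\xi$ it has the sign of
$$\theta(f(\xi))-2-(0.16+1.8\xi^2)/9.23 .$$
This function is concave, and it is positive at $\xi=0.312$ and at $\xi=1$. ∎

## 4. The loop

Throughout this section $0<n(b)\le1$. Let $t_2$ be the first zero of $v$ after $t_1$. The polynomials $A_1,\dots,A_8$ that appear below are shown to be positive in Section 5.

**Lemma 5.** *The time $t_2$ is finite and continuous in $b$, and $\dot h>0$ on $[t_1,t_2]$. At $t_2$:*

(a) *$h>0$, $\ 2.65<w<3.25$ and $1.62<u<3.72$;*

(b) *if $n=1$, then $u<2.904$ and $w<2.917$;*

(c) *if $n\le\delta$, for a suitable constant $\delta\in(0,1)$, then $u>3.39$ and $w>2.94$.*

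*Proof.* (a) While $v>0$, the inequality $u^2>w$ persists, so $u$, $w$ and $h$ increase. Also $w\le\omega<3.25$. The function $Z=w(7.5-w)-u^2$ starts positive and satisfies $\dot Z\ge w^2-Z$. Hence
$$u^2<w(7.5-w)<3.72^2. \tag{7}$$

As long as $\omega\le2.65$, equation (4) gives $\dot\omega\ge3r(3.23-\omega)$. So $(3.23-\omega)u^3$ does not increase. At $t_1$ it is at most $(3.23-u^2)u^3\le2.23$. It follows that $u^2<2.5$, $h<-1$ and $\dot v>u-4.6v$. This keeps $v$ positive and bounded away from $0$, so it cannot last forever. Thus $\omega$ exceeds $2.65$ before $t_2$, and by (4) it stays above $2.65$ up to $t_2$.

If $t_2$ were infinite, the solution would tend to the equilibrium $u^2=w=2.65$ with $u$ increasing. The positive quantity $r+8\dot w$ would tend to $0$. But its derivative
$$9(2.65-u^2)+(16u^2-4.6-r)r$$
would eventually be positive. So $t_2<\infty$.

Finally $h(t_2)>0$, since otherwise $\dot v\ge-4.6v$ on all of $[t_1,t_2]$. The zero of $v$ is therefore simple, and $t_2$ is continuous.

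For (b) and (c), compare $(u,w,\omega)$ with a curve $(U,W,\Omega)(\tau)$ having $W'>0$. Define $\tau(t)$ by $W(\tau)=w$, and put
$$D_1=U'(U^2-W)-W'U(\Omega-W),\qquad D_2=\Omega'(U^2-W)-W'F(W,\Omega).$$
Then
$$\begin{aligned}W'\tfrac d{dt}(U-u)&=D_1+W'U(\Omega-\omega)&&\text{where }u=U,\\ W'\tfrac d{dt}(\Omega-\omega)&=D_2+\Omega'(u^2-U^2)&&\text{where }\omega=\Omega.\end{aligned} \tag{8}$$

(b) Take
$$\begin{aligned}U&=1.1+2.25\tau-0.19\tau^2-0.44\tau^3+0.058\tau^4,\\ W&=1+0.19\tau+1.6\tau^2-0.483\tau^3,\\ \Omega&=U'+W=3.25-0.19\tau+0.28\tau^2-0.251\tau^3 .\end{aligned}$$
Here $\Omega'<0$, and $U'$ first vanishes at some $\tau_*\in(1.313,1.314)$. We have $D_1=U'A_1$, where $A_1=U^2-W-UW'$, and we put $A_2=D_2$.

The inequalities $u<U$ and $\omega<\Omega$ hold at $t_1$, and by (8) they persist while $\tau<\tau_*$. They give $r<U'$, so $\tau(t_2)\le\tau_*$. Now use $U(\tau_*)<2.904$ and $W(\tau_*)<2.917$.

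(c) For $0<\tau\le2.94$ take
$$W=\tau,\qquad U^2=\tau S,\qquad S=7.17-0.99\tau-0.0135\tau^3,\qquad \Omega=3.09+0.08\tau-0.015\tau^3 .$$
We first show that $u>U$ and $\omega>\Omega$ at some time if $n$ is small. On any interval of fixed length after $t_1$, (7) shows that $w\to0$ and $h\to-23.85$ uniformly as $n\to0$. The ratios $r\in[0,3.25]$ and $k=u^2/w\in[1,7.5]$ satisfy
$$\dot r=-h-4.6r-r^2,\qquad \dot k=k(1+2r-k).$$
For $h=-23.85$, solutions starting in this box converge uniformly to $(\lambda,1+2\lambda)$, where $\lambda=\sqrt{29.14}-2.3>3.098$. Hence, at a fixed time after $t_1$ and for all small $n$, we have $r>3.095$ and $k>7.18$ with $w$ small. This gives both inequalities.

Write $D_1=-\tau A_3/(2U)$, where $A_3=2(\Omega-\tau)S-(\tau S)'(S-1)$, and put $A_4=-D_2$. For $\tau\ge4/3$ we have $\Omega'\le0$. For $\tau\le4/3$, (7) and Section 5 give $\Omega'(u^2-U^2)<0.04<A_4$. So by (8) both inequalities persist.

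Since $\Omega>\tau$, the solution reaches $w=2.94$ with $v>0$. There $u>U(2.94)>3.39$. ∎

Let $t_3$ be the first time $t\ge t_2$ at which
$$p\le-1.01\qquad\text{or}\qquad(u\le1.65\ \text{ and }\ w\le3.5), \tag{9}$$
and let $G(b)$ be the position at that time.

**Lemma 6.** *The map $G$ is well defined and continuous, and $u,h>0$ on $[t_2,t_3]$. At $G(b)$:*

(a) *if $-1.01<p<1.01+u^3/4$, then $w=3.5$, $\ 0<u<1.6$ and $-5.1<v<-1.25$;*

(b) *if $n=1$, then $p>1.01+u^3/4$;*

(c) *if $n\le\delta$, then $p=-1.01$.*

*Proof.* We claim that on $(t_2,t_3]$ we have $u>0.05$, $h>0.07$, $v<0$ and
$$w+v/6>2.65,\qquad w+v/5<3.25. \tag{10}$$
By Lemma 5, (10) holds at $t_2$. On $(t_2,t_3]$ we have $p\ge-1.01$, and either $u\ge1.65$ or $w\ge3.5$. In the latter case (10) gives $4.6u=p-v>0.24$. So, as long as (10) holds, the bounds on $u$ and $h$ hold and $v<0$ persists. Moreover $|v|\le4.6u+1.01$.

On $w+v/5=3.25$ the derivative of $w+v/5$ is
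$$u^2-0.2u^3-0.43u-3.25+|v|(0.72-0.32u).$$
For $u\ge2.25$ this is negative, because $u^2-0.2u^3<3.71$. For $u\le2.25$ it is at most $-2.52+2.56u-0.47u^2-0.2u^3$, which is negative.

On $w+v/6=2.65$ the derivative of $w+v/6$ is
$$(u^2-2.65)(1-u/6)+|v|(0.6-2u/9).$$
For $u<1.65$ we have $|v|\ge5.1$, so this is at least $0.41-0.7u+u^2-u^3/6>0$. On $[1.65,2.7]$ it is plainly positive. On $[2.7,3.72]$, replacing $|v|$ by $4.6u+1.01$ gives a concave lower bound that is positive at both ends. This proves the claim.

Since $\dot p=-hu$ is bounded away from $0$, the time $t_3$ is finite. Both $p$ and $u$ strictly decrease, and $\dot w<0$ where $w=3.5$ and $u\le1.65$. So the solution enters the interior of the set (9) immediately after $t_3$, and $t_3$ is continuous.

(a) Here $u\le1.65$ and $w\le3.5$, so $v>-5.1$ by (10). Then $4.6u<6.11+u^3/4$, which forces $u<1.6$. Hence $t_3>t_2$ and $w=3.5$, and (10) gives $v<-1.25$.

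For (b) and (c), compare $(u,p,h)$ with a curve $(U,\Pi,H)(\tau)$ having $U,H>0$, $U'\le0$ and $\Pi'<0$. Define $\tau(t)$ by $\Pi(\tau)=p$, and put
$$E_1=UHU'+\Pi'(\Pi-4.6U),\qquad E_2=UHH'+\Pi'(2U\Pi-0.2U^2-H-23.85).$$
With $\psi(u)=0.2u+(H+23.85)/u$, equations (2) and (3) give
$$\begin{aligned}|\Pi'|\tfrac d{dt}(U-u)&=E_1+UU'(h-H)&&\text{where }u=U,\\ |\Pi'|\tfrac d{dt}(H-h)&=uE_2/U+u|\Pi'|\bigl(\psi(u)-\psi(U)\bigr)&&\text{where }h=H.\end{aligned}$$
The function $\psi$ decreases on $(0,4]$. Thus the pair of inequalities $u<U$, $h<H$ persists if $E_1,E_2>0$. The opposite pair persists if $E_1,E_2<0$.

(b) For $0\le\tau\le1.16$ take
$$\begin{aligned}U&=2.91-1.36\tau^2-0.2\tau^3+0.11\tau^4,\\ \Pi&=13.36-7.92\tau-7.74\tau^2+3.9\tau^3+0.785\tau^4,\qquad H=-\Pi',\end{aligned}$$
and put $A_5=E_1/H=U(U'+4.6)-\Pi$ and $A_6=E_2/H$.

At $t_2$, Lemma 5 gives $7.4<p=4.6u<13.36$, so $0<\tau<0.6$. There $h<7.92\le H$, and $u=\Pi/4.6<U$ because $A_5>0$. Hence $u<U$ and $h<H$ up to $t_3$ or $\tau=1.16$, whichever comes first. At $\tau=1.16$,
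$$U<0.967,\qquad 1.2667<\Pi<1.267,\qquad 5.23<H<5.233 .$$

If $t_3$ occurs with $\tau\le1.02$, then $p>2.2>1.01+1.65^3/4$, as required.

On $[1.02,1.16]$ we have $U<1.41$, $|U'|<3.28$ and $H>5.23$, so $\Pi-U^3/4$ decreases. If $t_3$ occurs in this range, then $p-u^3/4>1.2667-0.967^3/4>1.04$.

Otherwise, from $\tau=1.16$ until $t_3$ we have $u<0.967$, $p<1.267$ and $h\ge4.15+u^2$. By (3), $\dot h<-25.5$ and $\dot p>-5.07$, so $p-h/5$ increases. At $t_3$ this gives
$$p>1.05+u^2/5>1.01+u^3/4 .$$

(c) For $0\le\tau\le1.72$ take
$$\begin{aligned}U&=3.39-\tau^2,\\ \Pi&=15.594-8.56\tau-5.85\tau^2+3.03\tau^3,\\ H&=11.16+15.45\tau-10\tau^2-0.57\tau^3,\end{aligned}$$
and put $A_7=-E_1/\tau$ and $A_8=-E_2$.

By Lemma 5, $p(t_2)>15.594=4.6\cdot3.39$. When $p$ falls to this value we still have $u>3.39$ and $w>2.94$, and hence $h>11.16$. Since $\Pi(1.72)<-1.01$, the inequalities $u>U$ and $h>H$ then hold up to $t_3$.

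Suppose $p(t_3)>-1.01$. Then at $t_3$ we have $u\le1.65$, $v>-5.1$ and $h\le4.15+u^2<7$. As $H>7$ on $[0,1.6]$, it follows that $\tau>1.6$ and $p<-0.66$. Thus $u<0.97$ and $h<5.1$. But $H>5.2$ on the whole interval, a contradiction. ∎

## 5. Polynomial computations

Expanding the definitions gives the following exact coefficients, in increasing powers of $\tau$. The polynomial $A_2$ is treated last.

| | interval | coefficients |
|---|---|---|
| $A_1$ | $[0,1.32]$ | 0.001, 0.8125, −2.5255, 2.61185, −0.69463, −0.39496, 0.255602, −0.05104, 0.003364 |
| $A_3$ | $[0,2.94]$ | 0.0717, 0.0039, −0.1386, 0.131445, −0.02565, 0, −0.000324 |
| $A_4$ | $[0,2.94]$ | 0.0879, 0.424, −0.7672, 0.43935, −0.07107, 0, −0.0008325 |
| $A_5$ | $[0,1.16]$ | 0.026, 0.0048, −0.262, 0.1596, 1.081, −0.7776, −0.154, 0.0484 |
| $A_6$ | $[0,1.16]$ | 0.75522, −6.5196, 19.63796, −13.5412, −12.03674, 8.6732, 4.30996, −0.5528, −0.17028 |
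| $A_7$ | $[0,1.72]$ | 2.3912, −6.101, −0.9978, 12.0489, −7.5427, 1.14 |
| $A_8$ | $[0,1.72]$ | 1.155204, 118.900647, −182.620157, −243.899944, 507.38173, −103.395439, −146.937, 56.0601 |

Divide each polynomial by the nonnegative factor shown below, and round the coefficients of the quotient and remainder down. On the stated intervals this gives

$$\begin{aligned}
A_1\ge{}&\tau(\tau-0.85)^2(1.32-\tau)\,[0.79-0.1\tau-0.13\tau^2+0.04\tau^3-0.004\tau^4]\\&+[0.001+0.0507\tau-0.0624\tau^2+0.0242\tau^3],\\
A_3\ge{}&(\tau-1)^2(3-\tau)\,[0.015+0.031\tau]+[0.024+0.018\tau-0.002\tau^2],\\
A_4\ge{}&\tau(\tau-1.3)^2(2.94-\tau)\,[0.088]+[0.0879-0.0175\tau+0.0392\tau^2-0.014\tau^3],\\
A_5\ge{}&(\tau-0.3)^2(1.16-\tau)\,[0.006+0.5\tau+0.9\tau^2+0.06\tau^3-0.05\tau^4]\\&+[0.0253-0.0434\tau+0.0287\tau^2],\\
A_6\ge{}&(\tau^2-1.07\tau+0.193)^2\,[16.9+15.5\tau+2.6\tau^2-\tau^3-0.2\tau^4]\\&+[0.123-0.097\tau+0.02\tau^2-0.007\tau^3],\\
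A_7\ge{}&(\tau-0.6)^2(1.72-\tau)\,[3+4.2\tau-1.14\tau^2]+[0.52-1.4\tau+1.1\tau^2],\\
A_8\ge{}&(\tau^2-2.505\tau+1.363)^2\,[0.2+62\tau+133\tau^2+56\tau^3]\\&+[0.78+\tau(3.29-3.26\tau+0.71\tau^2)].
\end{aligned}$$

Every square bracket is positive. In the remainders for $A_1$, $A_5$ and $A_7$, the relevant quadratic has negative discriminant. In the remainder for $A_8$, the inner quadratic decreases and stays above $-0.22$. The other cases follow by comparing terms. The remainder for $A_4$ exceeds $0.06$ on $[0,4/3]$, as needed in Lemma 5(c).

For $A_2$ on $[0,1.32]$, put $\eta=\tau-0.65$. In increasing powers of $\eta$ its coefficients, rounded to four places, are
$$0.0433,\ 0.0141,\ 0.3773,\ 0.0399,\ 0.3507,\ 0.9569,\ -0.7697,\ 0.1435,\ -0.0487,\ 0.0239,\ -0.0025 .$$
Since $|\eta|\le0.67$, we obtain $A_2\ge0.03+\eta^2(0.35-0.7\eta^2)>0$.

## 6. The Poincaré map

*Proof of Theorem 1.* By Lemma 3, following the flow to the first zero of $h$ defines a smooth map $\pi$ on a neighborhood $O$ of $B$ in the plane $w=3.5$. Take $O$ to be a disjoint union of neighborhoods $O_\pm$ of $B_\pm$. If $O$ is small, both planes are crossed transversally and $w$ strictly decreases on the way. So $\pi$ is a diffeomorphism onto an open subset of $P$.

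Put $\chi=(p+1)/(2+u^3/4)$ for $u>0$, and extend $\chi$ and $G$ by symmetry. The sides of $B_\pm$ are then given by $\chi=0$ and $\chi=1$. For small $\varepsilon>0$ consider the compact set
$$K=\{b\in B:\ \delta\le|n(b)|\le1,\ \ -\varepsilon\le\chi(G(b))\le1+\varepsilon\}.$$
By Lemma 6(a), $G(K)$ is a compact subset of $O$ on which
$$0<|u|<1.6,\qquad 1.25<|v|<5.1,\qquad uv<0. \tag{11}$$

Take a crossing of $B_+$ or $B_-$, and a sign $j$. By Lemmas 3 and 4, the crossing has a subpath on which $jn$ runs from $\delta$ to $1$ within $[\delta,1]$. By Lemma 6(b) and (c), this has a further subpath, lying in $K$, along which $\chi\circ G$ runs from $-\varepsilon$ to $1+\varepsilon$. Its image under $G$ lies in $O_j$.

For $b\in K$, Lemmas 3, 5 and 6 show that the solution through $\pi(b)$ crosses $P$ once upward and then downward at $\pi(G(b))$. All these crossings are transversal. Hence $g$ is defined near $\pi(K)$ for all parameters near $(45,54,10)$, and it is smooth in the point and the parameters jointly.

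Let $N\subset\pi(O)$ be a sufficiently small compact neighborhood of $\pi(K)$, and put $N_\pm=N\cap\pi(O_\pm)$. For all nearby parameters, the flow crosses $N$ transversally, and $g$ is injective and Lipschitz on $N$.

Keep $\pi$ fixed as the parameters vary. On $K$ the map $\pi^{-1}g\pi$ equals $G$ at $(45,54,10)$, and it is uniformly close to $G$ for nearby parameters. It therefore sends each subpath found above to a path in $O_j$ that satisfies (11) and runs from $\chi<0$ to $\chi>1$. Such a path contains a crossing of $B_j$.

Proposition 2 now applies, with $\mathcal C_\pm$ the images under $\pi$ of the crossings of $B_\pm$. ∎
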